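\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ba}{Ba}

\begin{document}

\title[Strictly singular, non-compact operators on $GM$]
{A short construction of a strictly singular, non-compact operator
on the Gowers--Maurey space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}
We give a short proof of the theorem of Androulakis and Schlumprecht that the
Gowers--Maurey space admits a strictly singular non-compact operator. It rests
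on an elementary construction of a $c_0$ spreading model in the dual of
Schlumprecht's space.

\section{Introduction}

The space $GM$ of W.T.~Gowers and B.~Maurey \cite{GM} contains no unconditional
basic sequence, and each operator on it differs from a multiple of the identity
by a {\em strictly singular} operator, that is, by one which is bounded below on
no infinite dimensional subspace. Gowers and Maurey asked whether the difference
must be compact. After Gowers \cite{G} had found a counterexample defined on a
subspace, G.~Androulakis and Th.~Schlumprecht \cite{AS} settled the question.

\begin{thm}\label{T:GM}
Some bounded operator on $GM$ is strictly singular and not compact.
\end{thm}

They obtained the same conclusion for Schlumprecht's space $S$ \cite{S}, on
which $GM$ is modelled.

\begin{thm}\label{T:S}
Some bounded operator on $S$ is strictly singular and not compact.
\end{thm}

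We prove both theorems directly from the definitions of the two norms.

In \cite{AS} the operator is $\sum x_n^*\otimes e_n$, where the $x_n^*$ are read
off from a tree with rapidly increasing branching numbers. Its boundedness
requires quantitative growth conditions, an iteration of estimates between
equivalent norms on $S$, and a decomposition of the norming functionals of $GM$.
A.~Manoussakis and A.~Pelczar-Barwacz \cite{MP} gave another proof, valid for a
class of spaces. For $S$ and $GM$ they keep the functionals of \cite{AS}. Their
method controls sums of the functionals up to an error term, which needs a
separate analysis.

Boundedness becomes easy if $(x_n^*)$ generates a $c_0$ spreading model. This
was shown by S.A.~Argyros, I.~Deliyanni and A.~Tolias \cite{ADT}, following
I.~Gasparis \cite{Ga}, and they left open whether $S^*$ contains such a
sequence. K.~Beanland and F.~Sanacory \cite{BS} announced a positive answer and
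deduced the two theorems from it. Their argument appears to be incomplete: the
last step of \cite[Proposition 6]{BS} applies an estimate for successive
functionals to functionals whose supports interlace.

We follow this route and supply the sequence. As in \cite{AS}, basis vectors are
repeatedly replaced by long averages. The lengths of the averages will repeat
periodically, an idea which \cite{MP} uses, with longer periods, for spaces
defined by Schreier families. The resulting vectors are also related to the
interlaced averages of D.~Kutzarova and P.-K.~Lin \cite{KL}. We add two points.
First, inside an average of length $k$ the period is exactly $\log_2(k+1)$. The
$c_0$ estimate then reduces to the triangle inequality for a convex combination.
Second, the vectors are measured in a slightly larger norm, in which one step of
the construction is controlled by a short induction (Lemma~\ref{L:split}). No
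estimates for rapidly increasing sequences and no tree analysis of norming
functionals are needed, and each length only has to be sufficiently large.

Scalars are real. For complex scalars, replace signs by numbers of modulus one.
Let $c_{00}$ be the space of finitely supported sequences, with unit vectors
$(e_i)$ and coordinate functionals $(e_i^*)$. We write $\one_E$ for the
indicator of a set $E$, $Ex$ for the restriction of $x$ to $E$, and $\Ba(X)$ for
the unit ball of $X$. The notation $E<F$ means that each point of $E$ precedes
each point of $F$, and vectors are {\em successive} if their supports are so
ordered.

Put $f(t)=\log_2(t+1)$. We use the following standard properties of $f$ on
$[1,\infty)$ (see \cite{S,GM}): $f(st)\le f(s)f(t)$, $f(t^2)\le2f(t)$, and
$G(t)=t/f(t)$ is increasing and concave. Note also that $f(2)>3/2$. The space
$S$ is the completion of $c_{00}$ in the norm determined by
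\begin{equation}\label{E:S}
\|x\|_S=\|x\|_{\ell_\infty}\vee
\sup_{\ell\ge2,\ E_1<\dots<E_\ell}\frac1{f(\ell)}\sum_{j=1}^\ell\|E_jx\|_S .
\end{equation}
Here and below the $E_j$ are intervals, possibly empty. The basis of $S$ is
$1$-unconditional and $1$-subsymmetric. The norm satisfies the {\em lower
estimate}
\begin{equation}\label{E:lower}
\sum_{j=1}^\ell\|E_jx\|\le f(\ell)\|x\|\qquad(\ell\ge1,\ E_1<\dots<E_\ell),
\end{equation}
and hence, by duality,
\begin{equation}\label{E:upper}
\|z_1^*+\dots+z_\ell^*\|_{S^*}\le f(\ell)
\quad\text{for successive }z_1^*,\dots,z_\ell^*\in\Ba(S^*).
\end{equation}
The definition of $GM$ is not needed until Section~\ref{S:GM}.

\section{A strictly singular, non-compact operator on $S$}

We begin with a criterion which will serve for both spaces. It is essentially
\cite[Proposition 3.1]{ADT}, with strict singularity obtained from the absence
of $c_0$ as in \cite[Proposition 2.1]{MP}. We include the proof.

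\begin{pro}\label{P:crit}
Let $X$ be a Banach space with a normalized basis $(e_i)$ satisfying
\eqref{E:lower}. Suppose that the following hold.
\begin{itemize}
\item[a)] For every $\delta>0$ there are $k,N\in\N$ such that
$\|\sum_{i\in F}\pm e_i\|\le\delta k$ for all signs and all
$F\subset[N,\infty)$ with $\#F=k$.
\item[b)] There are block sequences $(x_n)\subset X$ and $(x_n^*)\subset X^*$
with $\supp x_n=\supp x_n^*$, $x_n^*(x_n)=1$, $\|x_n\|\le2$ and
\begin{equation}\label{E:c0}
\sum_{n\in F}|x_n^*(x)|\le2\|x\|
\quad\text{whenever }x\in X\text{ and }\#F\le\min F.
\end{equation}
\end{itemize}
Then there are $m_1<m_2<\cdots$ such that $T=\sum_n x_{m_n}^*\otimes e_n$ is a
bounded, strictly singular, non-compact operator on $X$.
\end{pro}

\begin{proof}
With $\delta,k,N$ as in (a), a functional in $\Ba(X^*)$ has fewer than $N+k$
coordinates of modulus greater than $\delta$. So we can choose
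$0=m_0<m_1<\cdots$ such that every $\varphi\in\Ba(X^*)$ has at most $m_j$
coordinates of modulus greater than $2^{-j}$. Fix such a $\varphi$ and put
$$D_j=\{n:2^{-j}<|\varphi(e_n)|\le2^{1-j}\}\qquad(j\ge1).$$
Applying \eqref{E:c0} to $\{m_n:n\in D_j,\ n\ge j\}$ and to the singletons
$\{m_n\}$, $1\le n<j$, we get $\sum_{n\in D_j}|x^*_{m_n}(x)|\le2j\|x\|$. Use
this for $j>p$, and note that $D_1\cup\dots\cup D_p$ has at most $m_p$ elements.
Taking the supremum over $\varphi$ gives
\begin{equation}\label{E:T}
\|Tx\|\le m_p\sup_n|x^*_{m_n}(x)|+\sum_{j>p}j2^{2-j}\|x\|
\qquad(x\in c_{00},\ p\ge0).
\end{equation}
The case $p=0$ shows that $\|T\|\le8$, so $T$ and \eqref{E:T} extend to $X$.
Since $Tx_{m_n}=e_n$, the operator is not compact.

Suppose that $T$ is bounded below on a closed infinite dimensional subspace $Y$.
By \eqref{E:T} with $p$ large, $x\mapsto(x^*_{m_n}(x))_n$ embeds $Y$ into $c_0$.
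Every closed infinite dimensional subspace of $c_0$ contains a copy of $c_0$, so
by the Bessaga--Pe\l czy\'nski selection principle some normalized block
sequence in $X$ is equivalent to the basis of $c_0$
\cite[Propositions 2.a.2 and 1.a.12]{LT}. But by \eqref{E:lower} the sum of its
first $n$ terms has norm at least $n/f(n)$, a contradiction.
\end{proof}

The main step is the following.

\begin{pro}\label{P:c0}
The space $S$ satisfies condition {\rm(b)}.
\end{pro}

It is convenient to index vectors by arbitrary finite linearly ordered sets $I$.
By subsymmetry, all increasing embeddings of $I$ into $\N$ induce the same norms
$\|\cdot\|_S$ and $\|\cdot\|_{S^*}$ on $\R^I$.

\begin{defn}
Let $\cP$ be a partition of $I$ into sets, called {\em colours}, which need not
be intervals. Define a norm on $\R^I$ by
\begin{equation}\label{E:P}
\|x\|_\cP=\max_{A\in\cP}\|Ax\|_{\ell_1}\vee
\sup_{\ell\ge2,\ E_1<\dots<E_\ell}\frac1{f(\ell)}\sum_{j=1}^\ell\|E_jx\|_\cP .
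\end{equation}
\end{defn}

As for $S$, this norm is the increasing limit of the norms obtained by iterating
the formula, starting from its first term. It is $1$-unconditional, it satisfies
\eqref{E:lower}, and $\|x\|_S\le\|x\|_\cP\le\|x\|_{\ell_1}$. If $x$ is supported
in an interval $E$, we may intersect the $E_j$ with $E$ and discard the empty
ones. Since $f(2)>1$, the norm of $x$ is then attained either on a colour or on
a family of $\ell\ge2$ nonempty subintervals of $E$. This permits induction on
$\#E$, and shows that only the colouring induced on $E$ matters.

For $r\in\N$ put $k=2^r-1$, so that $f(k)=r$. Let $\cR$ be the partition of
$\{1,\dots,k\}$ into the $r$ residue classes modulo $r$, and let
$$u_r=\frac rk\sum_{s=1}^ke_s .$$

\begin{lem}\label{L:flat}
There are positive numbers $\eta_r\to0$ such that
$\|Eu_r\|_\cR\le\#E/k+\eta_r$ for every interval $E\subset\{1,\dots,k\}$.
\end{lem}

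We shall substitute $u_r$ for all the basis vectors of one colour at once.

\begin{defn}
Let $\cP$ be a partition of $I$, let $x\in\R^I$ be nonnegative, and let
$A\in\cP$. {\em Splitting $A$ with period $r$} produces the following triple
$(I',\cP',x')$. Each $i\in A$ is replaced by $k=2^r-1$ consecutive points
$(i,1)<\dots<(i,k)$, and $x'(i,s)=\frac rk\,x(i)$. The colour $A$ is replaced by
the $r$ colours
$$\{(i,s):i\in A,\ s\equiv q\pmod r\},\qquad q=1,\dots,r.$$
All other points, coordinates and colours are unchanged.
\end{defn}

\begin{lem}\label{L:split}
For fixed $I$, $\cP$, $x$ and $A$ we have
$\limsup_{r\to\infty}\|x'\|_{\cP'}\le\|x\|_\cP$.
\end{lem}

Before proving the two lemmas we show how they give the operator.

\begin{proof}[Proof of Proposition \ref{P:c0}]
Let $I_0$ be a single point, let $\cP_0=\{I_0\}$, and let
$x_0=x_0^*=\one_{I_0}$. Given $(I_{n-1},\cP_{n-1},x_{n-1})$ with
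$\|x_{n-1}\|_{\cP_{n-1}}<2$, split the colours $A\in\cP_{n-1}$ one after
another. By Lemma~\ref{L:split} we can take each period $r_A$ so large that the
norm stays below $2$ and that $k_A=2^{r_A}-1$ satisfies
\begin{equation}\label{E:k}
k_A\ge n\,\#A .
\end{equation}
Call the result $(I_n,\cP_n,x_n)$. Then $\|x_n\|_S\le\|x_n\|_{\cP_n}<2$.

Define a linear map $R_n\colon\R^{I_{n-1}}\to\R^{I_n}$ by
$$R_ne_i^*=\frac1{f(k_A)}\sum_{s=1}^{k_A}e^*_{(i,s)}
\qquad(i\in A\in\cP_{n-1}),$$
and put $x_n^*=R_nx_{n-1}^*$. As $f(k_A)=r_A$, we have
$x_n^*(x_n)=x^*_{n-1}(x_{n-1})=1$. For the same reason $R_n\one_A$ is the {\em
average} of the indicators of the $r_A$ colours which replace $A$. By induction,
\begin{equation}\label{E:convex}
x_n^*=\sum_{A\in\cP_n}\beta_A\one_A,\qquad\text{where }\beta_A\ge0
\text{ and }\sum_{A\in\cP_n}\beta_A=1 .
\end{equation}

For $m\le n$ and $p\in I_m$ put $z^*_{n,p}=R_n\cdots R_{m+1}e_p^*$, which means
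$e^*_p$ if $m=n$. The functionals $(z^*_{n,p})_{p\in I_m}$ are successive. They
lie in $\Ba(S^*)$, by \eqref{E:upper} and downward induction on $m$. Applying
$R_n\cdots R_m$ to the expression \eqref{E:convex} for $x^*_{m-1}$, we obtain
$$x_n^*=\sum_{A\in\cP_{m-1}}\frac{\beta_A}{f(k_A)}
\sum_{i\in A}\sum_{s=1}^{k_A}z^*_{n,(i,s)}\qquad(1\le m\le n).$$

Now identify $I_1,I_2,\dots$ with any successive subsets of $\N$ of the right
sizes. Let $\#F\le m=\min F$ and let $\theta_n$ be signs. Then
$$\sum_{n\in F}\theta_nx_n^*=\sum_{A\in\cP_{m-1}}\frac{\beta_A}{f(k_A)}
\Biggl(\sum_{n\in F}\sum_{i\in A}\sum_{s=1}^{k_A}\theta_nz^*_{n,(i,s)}\Biggr).$$
For each fixed $A$, the bracket is a sum of successive elements of $\Ba(S^*)$,
and by \eqref{E:k} their number is at most $m\,\#A\,k_A\le k_A^2$. Hence
$$\Bigl\|\sum_{n\in F}\theta_nx_n^*\Bigr\|_{S^*}
\le\sum_{A\in\cP_{m-1}}\beta_A\frac{f(k_A^2)}{f(k_A)}\le2,$$
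which is \eqref{E:c0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:S}]
If $\#F=k=2^r-1$, then Lemma~\ref{L:flat} gives
\begin{equation}\label{E:sum}
\Bigl\|\sum_{i\in F}\pm e_i\Bigr\|_S=\frac kr\,\|u_r\|_S\le\frac{1+\eta_r}r\,k .
\end{equation}
Thus $S$ satisfies (a) as well as (b), and Proposition~\ref{P:crit} applies.
\end{proof}

We turn to the lemmas. The first is Schlumprecht's computation of
$\|\sum_{i\le t}e_i\|_S$ \cite{S}, with the colours taken into account. The
second uses the distinction between short and long families of intervals which
is familiar from \cite{S,GM}.

\begin{proof}[Proof of Lemma \ref{L:flat}]
Put $c_r=1+1/G(r)$. We show by induction on $t=\#E\ge1$ that
$\|\one_E\|_\cR\le c_rG(t)$. If $t\le r$, a colour meets $E$ in at most
$1\le G(t)$ points. If $t>r$, it meets $E$ in at most
$t/r+1\le G(t)+G(t)/G(r)$ points, since $f(t)\le r$. For $\ell\ge2$ nonempty
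successive subintervals $E_j$ of $E$, the induction hypothesis and the
properties of $f$ and $G$ give
$$\frac1{f(\ell)}\sum_{j=1}^\ell\|\one_{E_j}\|_\cR
\le\frac{c_r\,\ell\,G(t/\ell)}{f(\ell)}
=\frac{c_r\,t}{f(\ell)f(t/\ell)}\le c_rG(t).$$
This completes the induction, and therefore
$$\|Eu_r\|_\cR\le\frac{c_r\,r}{f(t)}\cdot\frac tk .$$
If $t\ge k/r^2$, then $r-2\log_2r\le f(t)\le r$, so the first factor tends to
$1$ as $r\to\infty$, uniformly in such $t$. If $t<k/r^2$, then
$\|Eu_r\|_\cR\le\|Eu_r\|_{\ell_1}<1/r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:split}]
Let $\e>0$ and choose $L\in\N$ with $\|x\|_{\ell_1}\le\e f(L)$. Let $r$ be so
large that $\delta=\eta_r\|x\|_{\ell_1}$ satisfies $L\delta\le\e/2$. We write
$\|\cdot\|$ for $\|\cdot\|_{\cP'}$.

For $1\le s\le k$ define an increasing map $\pi_s\colon I\to I'$ by
$\pi_s(i)=(i,s)$ if $i\in A$, and $\pi_s(i)=i$ otherwise. The {\em fibres}
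$F_i=\{\pi_s(i):1\le s\le k\}$, $i\in I$, are successive intervals which cover
$I'$. For a nonempty interval $E\subset I'$, let $b(E)$ be the number of pairs
of adjacent points of $E$ which lie in different fibres, and put
$$\Phi(E)=\frac1k\sum_{s=1}^k\|\pi_s^{-1}(E)\,x\|_\cP .$$
If $E_1<\dots<E_\ell$ are nonempty subintervals of $E$, then
\begin{equation}\label{E:super}
\sum_{j=1}^\ell b(E_j)\le b(E)\quad\text{and}\quad
\sum_{j=1}^\ell\Phi(E_j)\le f(\ell)\,\Phi(E),
\end{equation}
the latter by \eqref{E:lower} applied to each vector $\pi_s^{-1}(E)x$.

Let $y$ be the restriction of $x'$ to $\bigcup_{i\in A}F_i$. On each of these
fibres it is a copy of $x(i)u_r$, coloured by $\cR$. By the triangle inequality
and Lemma~\ref{L:flat},
\begin{equation}\label{E:y}
\begin{split}
\|Ey\|&\le\sum_{i\in A}x(i)\frac{\#(E\cap F_i)}k+\delta\\
&=\frac1k\sum_{s=1}^k\|(A\cap\pi_s^{-1}(E))\,x\|_{\ell_1}+\delta
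\le\Phi(E)+\delta .
\end{split}
\end{equation}
The last inequality is the reason for including the colours in \eqref{E:P}.

We claim that every nonempty interval $E\subset I'$ satisfies
\begin{equation}\label{E:claim}
\|Ex'\|\le\Phi(E)+\delta+\e\,b(E),
\end{equation}
and argue by induction on $\#E$. On an unchanged colour the $\ell_1$-norm of
$Ex'$ is at most $\Phi(E)$, and on a new colour it is at most $\|Ey\|$. So by
\eqref{E:y} the claim holds if $\|Ex'\|$ is attained on a colour. It also holds
if $b(E)=0$, since then $E$ is a single point or $Ex'=Ey$. We may thus assume
that $b(E)\ge1$ and that
$$\|Ex'\|=\frac1{f(\ell)}\sum_{j=1}^\ell\|E_jx'\|$$
for some $\ell\ge2$ and some nonempty subintervals $E_1<\dots<E_\ell$ of $E$.

If $\ell\ge L$, then \eqref{E:lower}, \eqref{E:y} and the inequality
$\|x'-y\|_{\ell_1}\le\|x\|_{\ell_1}$ give
$$\|Ex'\|\le\|Ey\|+\frac{\|x'-y\|_{\ell_1}}{f(L)}\le\Phi(E)+\delta+\e .$$
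If $\ell<L$, then the induction hypothesis and \eqref{E:super} give
$$\|Ex'\|\le\Phi(E)+\frac{L\delta+\e\,b(E)}{f(2)}
\le\Phi(E)+\frac\e3+\frac{2\e}3\,b(E).$$
As $b(E)\ge1$, either estimate implies \eqref{E:claim}.

Finally $\Phi(I')=\|x\|_\cP$ and $b(I')=\#I-1$. Hence
$\|x'\|\le\|x\|_\cP+\e\,\#I$ for all large $r$, and $\e$ was arbitrary.
\end{proof}

\section{A strictly singular, non-compact operator on $GM$}\label{S:GM}

The unit vectors form a normalized basis of $GM$ which satisfies
\eqref{E:lower}. Beyond this we need only the next proposition. It is an exact
form of the result of \cite[Section 3]{AS} that the basis of $S$ is the
spreading model of the basis of $GM$, and it is proved directly below.

\begin{pro}\label{P:far}
We have $\|x\|_S\le\|x\|_{GM}$ for all $x\in c_{00}$. For every $d\in\N$ there
is $N(d)\in\N$ such that equality holds whenever $\#\supp x\le d$ and
$\supp x\subset[N(d),\infty)$.
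\end{pro}

\begin{proof}[Proof of Theorem \ref{T:GM}]
We apply Proposition~\ref{P:crit} to $X=GM$. Condition (a) follows from
\eqref{E:sum}, with $N=N(k)$. For (b), place the sets $I_n$ from the proof of
Proposition~\ref{P:c0} successively in $\N$ so that $\min I_n\ge N(\#I_n)$. Then
$\|x_n\|_{GM}=\|x_n\|_S\le2$, and for $\#F\le\min F$ and $x\in c_{00}$,
\[
\sum_{n\in F}|x_n^*(x)|\le2\|x\|_S\le2\|x\|_{GM}.\qedhere
\]
\end{proof}

\begin{rem}
The proof of \eqref{E:T} uses only the moduli of the numbers $x^*_{m_n}(x)$. So
for $\nu\in\ell_\infty$ the operator $T_\nu=\sum\nu_nx^*_{m_n}\otimes e_n$ is
strictly singular and has norm at most $8\|\nu\|_{\ell_\infty}$. Since
$T_\nu x_{m_n}=\nu_ne_n$, its norm is at least $\frac12\|\nu\|_{\ell_\infty}$,
and it is not compact if $\nu\notin c_0$. This recovers the embedding of
$\ell_\infty$ into the operators on $GM$ given in \cite[Section 3]{AS}.
\end{rem}

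It remains to describe the norm of $GM$ \cite{GM} and to prove
Proposition~\ref{P:far}. Let $\mathbf Q$ be the set of elements of $c_{00}$ with
rational coordinates of modulus at most one. One fixes a lacunary set
$\{j_1<j_2<\cdots\}\subset\N$ with $j_1\ge2$, and an injection $\sigma$ from the
finite successive sequences in $\mathbf Q$ into $\{j_2,j_4,\dots\}$. Both are
subject to growth conditions which play no role here.

An {\em $m$-form} is a functional $f(m)^{-1}(h_1+\dots+h_m)$, where the $h_i$
are successive elements of the dual unit ball. It has norm at most $1$, and its
coordinates have modulus at most $1/f(m)$. A {\em special functional} of length
$\ell\in\{j_1,j_3,\dots\}$ is a functional
$$g=\frac1{\sqrt{f(\ell)}}\,(g_1+\dots+g_\ell),$$
where $g_1,\dots,g_\ell\in\mathbf Q$ are successive, $g_1$ is a
$j_{2\ell}$-form, and $g_{i+1}$ is a $\sigma(g_1,\dots,g_i)$-form for $i<\ell$.
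The norm of $GM$ is bimonotone and satisfies
\begin{equation}\label{E:GM}
\|x\|_{GM}=\|x\|_{\ell_\infty}\vee
\sup_{\substack{\ell\ge2\\E_1<\dots<E_\ell}}
\frac1{f(\ell)}\sum_{j=1}^\ell\|E_jx\|_{GM}
\vee\sup_{g,E}|g(Ex)|,
\end{equation}
where $g$ ranges over the special functionals and $E$ over the intervals.

In \cite{AS} the $h_i$ are taken from a norming set and all lengths $\ell$ are
admitted. The proof below covers that description too. Special functionals of
length one are forms, so they can be omitted from \eqref{E:GM}, and the only
restriction on the length that we use is $\ell\ge2$.

\begin{proof}[Proof of Proposition \ref{P:far}]
Let $x\ne0$. In \eqref{E:S} and \eqref{E:GM}, a family with at most one nonzero
piece $E_jx$ contributes at most $\|x\|/f(2)$ and can be ignored. In every other
family all pieces have smaller support than $x$. Induction on $\#\supp x$
therefore gives $\|x\|_S\le\|x\|_{GM}$.

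Fix $d$. Since $\sigma$ is injective, only finitely many sequences
$(g_1,\dots,g_i)$ satisfy $f(\sigma(g_1,\dots,g_i))<10d$. Choose $N=N(d)$ beyond
the supports of all their terms. Suppose that $\#\supp x\le d$ and
$\supp x\subset[N,\infty)$.

Let $g$ be a special functional with $g(Ex)\ne0$, and let $g_i$ be its first
term whose support meets $[N,\infty)$. The earlier terms vanish on $Ex$. The
later terms are disjointly supported and, by the choice of $N$, have coordinates
of modulus at most $1/(10d)$. Hence
$$|g(Ex)|\le\frac1{\sqrt{f(2)}}
\Bigl(\|x\|_{GM}+\frac{\|x\|_{\ell_1}}{10d}\Bigr)
\le\frac{11}{10\sqrt{f(2)}}\,\|x\|_{GM}\le\frac9{10}\,\|x\|_{GM}.$$
So the last term of \eqref{E:GM} can be omitted for $x$, and likewise for all
restrictions of $x$. What remains is the recursion \eqref{E:S}, and induction on
$\#\supp x$ gives $\|x\|_{GM}=\|x\|_S$.
\end{proof}

\begin{thebibliography}{ADT}

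\bibitem[AS]{AS} G.~Androulakis and Th.~Schlumprecht, {\em Strictly singular,
non-compact operators exist on the space of Gowers and Maurey}, J. London Math.
Soc. (2) {\bf 64} (2001), 655--674.

\bibitem[ADT]{ADT} S.A.~Argyros, I.~Deliyanni and A.G.~Tolias, {\em Strictly
singular non-compact diagonal operators on HI spaces}, arXiv:0807.2388.

\bibitem[BS]{BS} K.~Beanland and F.~Sanacory, {\em Spreading models in the duals
of Schlumprecht-type spaces}, arXiv:0910.4400.

\bibitem[Ga]{Ga} I.~Gasparis, {\em Strictly singular non-compact operators on
hereditarily indecomposable Banach spaces}, Proc. Amer. Math. Soc. {\bf 131}
(2003), 1181--1189.

\bibitem[G]{G} W.T.~Gowers, {\em A remark about the scalar-plus-compact
problem}, in: Convex Geometric Analysis, MSRI Publications {\bf 34}, Cambridge
University Press, 1999.

\bibitem[GM]{GM} W.T.~Gowers and B.~Maurey, {\em The unconditional basic
sequence problem}, J. Amer. Math. Soc. {\bf 6} (1993), 851--874.

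\bibitem[KL]{KL} D.~Kutzarova and P.-K.~Lin, {\em Remarks about Schlumprecht
space}, Proc. Amer. Math. Soc. {\bf 128} (2000), 2059--2068.

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach Spaces
I}, Springer, 1977.

\bibitem[MP]{MP} A.~Manoussakis and A.~Pelczar-Barwacz, {\em Strictly singular
non-compact operators on a class of HI spaces}, arXiv:1203.0243.

\bibitem[S]{S} Th.~Schlumprecht, {\em An arbitrarily distortable Banach space},
Israel J. Math. {\bf 76} (1991), 81--95.

\end{thebibliography}

\end{document}
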